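\documentclass[1p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Hybrid Domino-Lozenge Tilings of Asymmetric Quasi-hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai found a product formula for the number of tilings of a symmetric quasi-hexagon, which settles the case $b=c$ of Problem 16 on Propp's list. We remove the symmetry hypothesis. For arbitrary side-lengths and arbitrary distances between the drawn diagonals, the number of tilings is a power of $2$ times a single specialized Schur function of rectangular shape. We also give a necessary and sufficient condition for this number to have a product formula. For Propp's regions the condition is exactly $b=c$: when $b\neq c$, for at least half of all $a$ the number of tilings has a prime factor exceeding any given multiple of $a$.
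\end{abstract}

\maketitle

\section{Introduction}

Two product formulas lie behind the regions studied here. The first is due to MacMahon \cite{McM}: the hexagon $H_{a,b,c}$ with sides $a,b,c,a,b,c$ on the triangular lattice has
\begin{equation}\label{mac}
\M(H_{a,b,c})=\prod_{i=1}^{a}\prod_{j=1}^{b}\frac{c+i+j-1}{i+j-1}
\end{equation}
lozenge tilings, where $\M$ stands for the number of tilings of a region. The second is due to Elkies, Kuperberg, Larsen and Propp \cite{EKLP}: the Aztec diamond of order $n$ has $2^{n(n+1)/2}$ domino tilings.

Problem 16 in Propp's survey \cite{Propp} asks for the number of tilings of a region that mixes these two, the quasi-hexagon with sides $a,b,c,a,b,c$ on the square lattice with every third diagonal drawn in. Wieland treated the cases $a=b\le c$ and $a=c\le b$ (see \cite{Propp}). Lai \cite[Theorem 2.1]{Lai} solved the case $b=c$, and more generally the case of a symmetric quasi-hexagon with arbitrary distances between the drawn diagonals. His answer is a power of $2$ times an instance of (\ref{mac}). Later papers of his treat quasi-octagons \cite{Lai2} and centrally symmetric tilings \cite{Lai3}.

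Less is known without symmetry. In \cite[Section 6]{Lai} the problem is reduced to counting the matchings of an Aztec rectangle glued to part of a honeycomb graph, and this count is written as a sum over subsets. It is said in \cite{Lai,Lai3}, following \cite{Propp}, that there is no simple product formula in general, but we know of no proof.

In this paper we count the tilings of every quasi-hexagon by one Schur function, or equivalently by a quotient of two MacMahon products times a determinant of Krawtchouk polynomials. This answers Problem 16 for all $a,b,c$. We then study the zeros of the determinant to decide when a product formula exists. In particular, we prove that Lai's hypothesis $b=c$ cannot be weakened in any product formula for Propp's regions that is valid for all large $a$.

\section{Statement of main results}

We turn the square lattice clockwise by $45^\circ$, so that its southwest-to-northeast diagonals become horizontal. We call these lines \emph{diagonals}, and take the distance between consecutive ones as the unit. The lattice points cut each diagonal into \emph{segments}. Draw in a top diagonal, and then further diagonals below it at successive distances
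\[d_1,\dotsc,d_k,\quad c_1,\dotsc,c_t,\quad d'_l,\dotsc,d'_1,\]
where $k,l\ge1$ and $t\ge0$. Let $\ell$ be the diagonal reached after the distance $d_k$, and $\ell'$ the one reached after $c_t$ (so $\ell'=\ell$ if $t=0$). The resulting squares and triangles are the \emph{cells}, and a \emph{tile} is a union of two cells with a common edge. Color the cells black and white so that neighbors differ and the triangles hanging from the top diagonal are white.

The \emph{quasi-hexagon} $H=H_a(d_1,\dotsc,d_k;c_1,\dotsc,c_t;d'_1,\dotsc,d'_l)$ of \cite{Lai} lies between the top and bottom drawn diagonals, and its top side consists of $a$ segments. Its left and right boundaries descend along lattice edges. The cells of $H$ along the left boundary are black above $\ell$ and white below $\ell$. Those along the right boundary are black above $\ell'$ and white below $\ell'$. The two boundaries are assumed not to meet. The region is \emph{symmetric} if $t=0$.

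A \emph{strip} is the part of $H$ between two consecutive diagonals, drawn or not. It is \emph{upper}, \emph{middle} or \emph{lower} according as it lies above $\ell$, between $\ell$ and $\ell'$, or below $\ell'$. A strip is a row of half-squares pointing alternately up and down. We call it \emph{positive} if the down-pointing ones are white, and \emph{negative} otherwise. Thus the top strip is positive, and two adjacent strips have the same sign exactly when the diagonal between them is drawn. By the color rule, the left and right boundaries cross a strip in the following directions:
\begin{equation}\label{steps}
\begin{array}{c|ccc}
&\text{upper}&\text{middle}&\text{lower}\\ \hline
\text{positive}&\swarrow\ \searrow&\searrow\ \searrow&\searrow\ \swarrow\\
\text{negative}&\searrow\ \swarrow&\swarrow\ \swarrow&\swarrow\ \searrow
\end{array}
\end{equation}

Our formulas involve the following parameters.
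\begin{itemize}
\item $h$ and $h'$ are the numbers of positive upper strips and of positive lower strips.
\item $p$ and $r$ are the numbers of positive and of negative middle strips, and $\beta:=h+p$.
\item $N$ is $a$ minus the number of negative upper strips. By (\ref{steps}), $H$ contains $N+h$ segments of $\ell$.
\item $\mathcal E$ is the set of pairs $(\sigma,\tau)$ of a positive strip $\sigma$ and a negative strip $\tau$, such that either both are upper and $\sigma$ is above $\tau$, or both are lower and $\sigma$ is below $\tau$. We put $E:=|\mathcal E|$.
\end{itemize}
We write $s_\lambda$ for the Schur function, and $(h^N)$ for the partition with $N$ parts equal to $h$. The binary \emph{Krawtchouk polynomials} are defined by
\[\sum_{j}K_j(x;m)z^j=(1-z)^x(1+z)^{m-x}.\]

\begin{thm}\label{main} Let $H$ be any quasi-hexagon.

{\rm(a)} $\M(H)=0$ unless the bottom strip is positive, $h=h'$, and $N\ge0$.

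{\rm(b)} If these three conditions hold, then
\begin{equation}\label{main1}
\M(H)=2^E\det_{1\le i,j\le h}\left([z^{N-i+j}]\,\frac{(1+z)^r}{(1-z)^{h+\beta}}\right).
\end{equation}
If moreover $N+\beta\ge r$, as is always the case when the $c_i$ are odd, then
\begin{align}
\M(H)&=2^E\,s_{(h^N)}(\underbrace{2,\dotsc,2}_{r},\underbrace{1,\dotsc,1}_{N+\beta-r})\label{main2}\\
&=2^E\,\frac{\M(H_{h,N,\beta})}{\M(H_{h,r,N+\beta-r})}\det_{1\le i,j\le r}\big(K_{h-i+j}(-N;\,h+\beta-r)\big).\label{main3}
\end{align}
\end{thm}

\begin{rmk}
For a symmetric region we have $p=r=0$, and (\ref{main3}) reads $\M(H)=2^E\M(H_{h,N,h})$. This is \cite[Theorem 2.1]{Lai}. Indeed, $h$ and $h'$ are the upper and lower heights used there, and adding up the lengths of the rows of regular cells shows that the exponent of $2$ given there is $E$. In Proposition \ref{weighted} we prove a refinement of (\ref{main1}) with one free weight for each strip.
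\end{rmk}

Let $Q_{a,b,c}$ be Propp's quasi-hexagon, whose sides of length $a$ lie on diagonals. A reflection exchanges $b$ and $c$, so assume $b\ge c\ge1$. Then all distances equal $3$, $k=l=c$ and $t=b-c$. Between two consecutive drawn diagonals the signs are $+,-,+$. Hence
\[h=h'=2c,\quad N=a-c,\quad r=b-c,\quad\beta=2b,\quad E=2\sum_{i=1}^c(2i-1)=2c^2,\]
and we obtain the answer to Problem 16.

\begin{cor}\label{propp} Let $b\ge c\ge1$. If $a<c$, then $\M(Q_{a,b,c})=0$. If $a\ge c$, then
\begin{align*}
\M(Q_{a,b,c})&=2^{2c^2}s_{((2c)^{a-c})}(\underbrace{2,\dotsc,2}_{b-c},\underbrace{1,\dotsc,1}_{a+b})\\
&=2^{2c^2}\frac{\M(H_{2c,a-c,2b})}{\M(H_{2c,b-c,a+b})}\det_{1\le i,j\le b-c}\big(K_{2c-i+j}(c-a;\,b+3c)\big).
\end{align*}
\end{cor}

For instance, $\M(Q_{3,2,2})=2^8\cdot70$, which is the value $2^9\cdot5\cdot7$ found in \cite{Propp}. The first asymmetric family has
\[\M(Q_{a,2,1})=\frac{a(a+1)^2(a+2)^2(a+3)(a^2+3a+1)}{180}.\]

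The irreducible quadratic factor in this example is no accident. Fix all the distances, with the bottom strip positive and $h=h'$, and let $a$ vary. We call such a family of regions \emph{admissible}. The numbers $h,p,r,E$ do not depend on $a$. Adapting Propp's informal term, we call the family \emph{round} if the largest prime factor of $\M(H)$ is $O(a)$ as $a\to\infty$. Any formula for $\M(H)$ as a quotient of products of integers of size $O(a)$, such as powers of $2$ and factorials, makes the family round.

\begin{thm}\label{round} For an admissible family, $\M(H)$ agrees for large $a$ with a polynomial $\Pi(a)$ of degree $h\beta$. The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] The family is round.
\item[{\rm(b)}] $\Pi$ is a product of linear factors over $\mathbb Q$.
\item[{\rm(c)}] Either $r=0$; or $(h,p)=(1,0)$; or $r=1$ and all zeros of $K_h(x;2h+p-1)$ are rational.
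\end{enumerate}
If they fail, then for every constant $C$ the set of $a$ for which $\M(H)$ has a prime factor larger than $Ca$ has lower density at least $1/2$.
\end{thm}

When the drawn diagonals are equally spaced, we get an exact converse to Lai's theorem.

\begin{cor}\label{equal} An admissible family in which all distances equal the same integer $d\ge2$ is round if and only if it is symmetric. In particular, for fixed $b$ and $c$, the family $Q_{a,b,c}$ is round if and only if $b=c$.
\end{cor}

With unequal distances there are asymmetric round families with $r>0$; see Remark \ref{last}, where we also describe the one question that we leave open.

\section{Preliminaries}

For a power series $F(z)=\sum_i f_iz^i$ with $f_0=1$, put
\[s_{\lambda/\mu}[F]:=\det\big(f_{\lambda_i-\mu_j-i+j}\big),\]
where $f_i=0$ for $i<0$. By the Jacobi--Trudi identity this is a specialization of the skew Schur function, and $s_\lambda(x_1,\dotsc,x_n)=s_\lambda[\prod_i(1-x_iz)^{-1}]$. We write $1^n$ for a list of $n$ ones, $\lambda'$ for the conjugate of $\lambda$, and $\eta(\lambda)$ for the product of its hook lengths. The content of a box $u=(i,j)$ is $\ct u=j-i$. The following facts can be found in \cite[Sections I.3 and I.5]{Mac}.

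\begin{enumerate}
\item[(S1)] $s_{\lambda/\mu}[FG]=\sum_\nu s_{\lambda/\nu}[F]\,s_{\nu/\mu}[G]$. Also $s_{\lambda'}[F(z)]=s_\lambda[1/F(-z)]$ and $s_\lambda[F(wz)]=w^{|\lambda|}s_\lambda[F(z)]$.
\item[(S2)] $s_{\lambda/\mu}[(1-wz)^{-1}]$ equals $w^{|\lambda/\mu|}$ if $\lambda/\mu$ is a horizontal strip, and $0$ otherwise. The same holds for $s_{\lambda/\mu}[1+wz]$ with vertical strips.
\item[(S3)] $\sum_\lambda w^{|\lambda/\mu|}s_\lambda(x_1,\dotsc,x_j)=s_\mu(x_1,\dotsc,x_j)\prod_{i=1}^j(1+x_iw)$, where the sum is over all $\lambda$ such that $\lambda/\mu$ is a vertical strip.
\item[(S4)] $\eta(\lambda)s_\lambda[(1-z)^{-\alpha}]=\prod_{u\in\lambda}(\alpha+\ct u)$ and $\eta(\lambda)s_\lambda[(1+z)^{\alpha}]=\prod_{u\in\lambda}(\alpha-\ct u)$. In particular $s_{(N^h)}(1^{h+\beta})=\M(H_{h,N,\beta})$, by (\ref{mac}).
\item[(S5)] For $\mu\subseteq\rho=(N^h)$, let $\bar\mu=(N-\mu_h,\dotsc,N-\mu_1)$. Then $s_{\rho/\mu}=s_{\bar\mu}$, and $s_{\bar\mu}(x_1,\dotsc,x_h)=(x_1\cdots x_h)^Ns_\mu(x_1^{-1},\dotsc,x_h^{-1})$.
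\end{enumerate}

We will use two consequences for rectangular shapes.

\begin{lem}\label{skew} Let $\mu\subseteq\rho=(N^h)$, and put $A_\mu=s_\mu(1^h)\prod_{u\in\mu}(N-\ct u)$. Then
\begin{align*}
\eta(\rho)\,s_{\rho/\mu}[(1-z)^{-\alpha}]&=A_\mu\prod_{u\in\rho/\mu}(\alpha+N-h-\ct u),\\
\eta(\rho)\,s_{\rho/\mu}[(1+z)^{\alpha}]&=A_\mu\prod_{u\in\rho/\mu}(\alpha-N+h+\ct u).
\end{align*}
\end{lem}

\begin{proof}
The half-turn of $\rho$ takes $\rho/\mu$ to $\bar\mu$, and takes a box $u$ to a box of content $N-h-\ct u$. Since $s_\rho(1^h)=1$, (S4) and (S5) give
\[\eta(\rho)=\prod_{v\in\rho}(h+\ct v)=\prod_{v\in\bar\mu}(h+\ct v)\prod_{u\in\mu}(N-\ct u)=\eta(\bar\mu)A_\mu.\]
Now apply (S4) to $s_{\rho/\mu}=s_{\bar\mu}$.
\end{proof}

\begin{lem}\label{mobius} $s_{(N^h)}[F(z)]=s_{(N^h)}\big[(1+z)^{N-h}F\big(\tfrac{z}{1+z}\big)\big]$.
\end{lem}

\begin{proof}
Reverse the order of the columns. Up to a sign depending only on $h$, the left side becomes the determinant with entries $\Res_{z=0}z^{i+j-N-h}F(z)\,dz$, for $0\le i,j<h$. The substitution $z=y/(1+y)$ turns this entry into
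\[\Res_{y=0}\ g_i(y)g_j(y)\,y^{-N-h}(1+y)^{N-h}F\big(\tfrac y{1+y}\big)\,dy,\]
where $g_i(y)=y^i(1+y)^{h-1-i}$. The $g_i$ arise from $1,y,\dotsc,y^{h-1}$ by a unitriangular change of basis. So we may replace $g_i$ by $y^i$, and this gives the right side with the same sign.
\end{proof}

The last lemma of this section is a classical argument of Chebyshev and Nagell \cite{Nagell}.

\begin{lem}\label{primes} Let $\Pi\in\mathbb Q[x]$ take positive integer values at all large integers. If $\Pi$ is a product of linear factors over $\mathbb Q$, then the largest prime factor of $\Pi(a)$ is $O(a)$. Otherwise, for every $C>0$, the set of $a$ for which $\Pi(a)$ has a prime factor larger than $Ca$ has lower density at least $1/2$.
\end{lem}

\begin{proof}
The first statement is clear. For the second, write $\Pi=fg/e$, where $e$ is a positive integer, $f,g\in\mathbb Z[x]$, and $f$ is primitive and irreducible of degree $d\ge2$. Let $\omega(n)$ be the number of roots of $f$ modulo $n$, and let $q$ denote a prime. We use two standard facts from \cite{Nagell}: $\omega(q^j)$ is bounded independently of $q$ and $j$, and $\sum_{q\le X}\omega(q)(\log q)/q=\log X+O(1)$.

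Let $S$ be the set of positive integers $a\le X$ such that $f(a)$ has no prime factor above $CX$. Only prime powers $q^j=O(X^d)$ can divide $f(a)$, so
\[\sum_{a\in S}\log|f(a)|\le\sum_{q\le CX}\ \sum_{q^j=O(X^d)}\omega(q^j)\Big(\frac X{q^j}+1\Big)\log q=X\log X+O(X).\]
The left side is at least $d\log(|S|!)-O(X)\ge d|S|\log X-O(X)$. Hence $|S|\le(1/d+o(1))X$. Finally, a prime larger than $e$ that divides $f(a)$ also divides $\Pi(a)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We encode a tiling by a sequence of partitions. This method is well established for rail yard graphs \cite{BBCCR} and square-hexagon lattices \cite{BL}. In particular, formula (\ref{upper}) below is essentially the partition function computed by Boutillier and Li \cite{BL}. We include its proof.

The two cells of a tile share either a drawn segment or a lattice edge inside some strip $\sigma$. In the second case we say that the tile \emph{belongs} to $\sigma$. It then joins a down-pointing half-square of $\sigma$ to an up-pointing one, and we call it a \emph{left tile} or a \emph{right tile} according to the side on which the up-pointing one lies.

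Choose a variable $w_\sigma$ for each strip. If $\sigma$ is a negative middle strip, give weight $w_\sigma$ to its right tiles. In any other strip $\sigma$, give weight $w_\sigma$ to the left tiles. All remaining tiles have weight $1$. Let $\M_w(H)$ be the sum, over all tilings, of the product of the weights of the tiles.

\begin{prop}\label{weighted} If one of the three conditions in Theorem \ref{main}(a) fails, then $H$ has no tiling. Otherwise
\begin{equation}\label{wt}
\M_w(H)=\prod_{(\sigma,\tau)\in\mathcal E}(1+w_\sigma w_\tau)\cdot s_{(N^h)}\left[\frac{\prod_{\tau\text{ negative middle}}(1+w_\tau z)}{\prod_{\sigma\text{ positive}}(1-w_\sigma z)}\right].
\end{equation}
\end{prop}

The last factor is a hook Schur function in the sense of Berele and Regev \cite{BR}.

\begin{proof}
The half-squares of a strip form a path under adjacency, and the tiles belonging to the strip form a partial matching of this path. Suppose the bottom strip is negative. By (\ref{steps}) it has more up-pointing than down-pointing half-squares. The up-pointing ones are cells that must all be matched inside the strip, so there is no tiling. From now on the bottom strip is positive.

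Each segment on the top or bottom of a strip is the base of one of its half-squares. A positive strip \emph{marks} the segment if this half-square is unmatched, and a negative strip marks it if this half-square is matched. Along an undrawn diagonal the sign changes, and exactly one half of each square must be matched. Along a drawn diagonal the sign is kept, and the two triangles on a segment must be both matched in their strips, or both unmatched, in which case they form a tile. Therefore tilings correspond bijectively to choices of partial matchings in which adjacent strips mark the same segments, and no segment of the top or bottom side of $H$ is marked.

Number the $L$ segments of $H$ on a diagonal by $0,\dotsc,L-1$ from the left. Record marks at $s_1>\dots>s_j$ by the partition with parts $s_i-(j-i)$. This is an arbitrary partition contained in $((L-j)^j)$.

Consider a strip of weight $w$. Let $T_0,T_1,\dotsc$ be its half-squares with base on top, and $B_0,B_1,\dotsc$ those with base on the bottom. Suppose it has $j$ marks $s_i$ on top, with partition $\lambda$, and marks $s'_i$ on the bottom, with partition $\mu$. The marks determine the partial matching, and we read off from (\ref{steps}) which marks are possible.

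\begin{itemize}
\item \emph{Upper positive.} The path is $B_0T_0B_1\cdots T_{L-1}B_L$. Its unmatched vertices must alternate $B,T,\dotsc,T,B$. So there are $j+1$ bottom marks, with $s'_{i+1}\le s_i<s'_i$; that is, $\mu/\lambda$ is a horizontal strip. There are $s'_{j+1}+\sum_{i\le j}(s'_i-s_i-1)$ left tiles, so the weight is $w^{|\mu/\lambda|}$.
\item \emph{Upper negative.} The path is $T_0B_0T_1\cdots B_{L-2}T_{L-1}$. There are $j$ bottom marks, with $s'_i\in\{s_i,s_i-1\}$, and the second value corresponds to a left tile. So $\lambda/\mu$ is a vertical strip, and the weight is $w^{|\lambda/\mu|}$.
\item \emph{Middle positive.} The path is $T_0B_0\cdots T_{L-1}B_{L-1}$. Its unmatched vertices alternate $T,B,\dotsc,T,B$. So there are $j$ bottom marks, with $s_i\le s'_i<s_{i-1}$; that is, $\mu/\lambda$ is a horizontal strip. There are $\sum_i(s'_i-s_i)$ left tiles, so the weight is $w^{|\mu/\lambda|}$.
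\item \emph{Middle negative.} The path is $B_0T_0\cdots B_{L-1}T_{L-1}$. There are $j$ bottom marks, with $s'_i\in\{s_i,s_i+1\}$, and the second value corresponds to a right tile. So $\mu/\lambda$ is a vertical strip, and the weight is $w^{|\mu/\lambda|}$.
\end{itemize}

A half-turn followed by an exchange of the colors takes the lower part of $H$ to an upper part. It preserves signs, marks and left tiles. Counting from the top, every diagonal from $\ell$ to $\ell'$ carries $h$ marks among its $N+h$ segments. Counting from the bottom, $\ell'$ carries $h'$ marks. So a tiling can exist only if $h=h'$ and $N\ge0$. Assume this, and put $\rho=(N^h)$.

Descend through the upper part. Suppose that $j$ positive strips, with weights $x_1,\dotsc,x_j$, and $\nu$ negative strips have been passed. The current partition $\lambda$ ranges over the rectangle $((a-\nu)^j)$. We claim that the total weight of the configurations ending in $\lambda$ is
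\begin{equation}\label{upper}
s_\lambda(x_1,\dotsc,x_j)\prod(1+w_\sigma w_\tau),
\end{equation}
where the product is over the pairs of $\mathcal E$ that have been passed. This is trivial at the top. A positive strip preserves the claim by (S1) and (S2), and a negative strip preserves it by (S3). In both cases the rectangle does not truncate the sum. Indeed, if $\mu$ lies in the new rectangle, then every $\lambda$ with at most $j$ parts that is related to $\mu$ as above lies in the old one.

Let $\lambda$ and $\mu$ now be the partitions on $\ell$ and $\ell'$. By (S1) and (S2), the middle part contributes $s_{\mu/\lambda}[F]$, where
\[F(z)=\prod_{\tau\text{ negative middle}}(1+w_\tau z)\prod_{\sigma\text{ positive middle}}(1-w_\sigma z)^{-1}.\]
The half-turn replaces $\mu$ by $\bar\mu$. So the lower part contributes its factors $1+w_\sigma w_\tau$ times $s_{\bar\mu}(x')=s_{\rho/\mu}(x')$, where $x'$ lists the weights of the positive lower strips. Altogether,
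\[\M_w(H)=\prod_{(\sigma,\tau)\in\mathcal E}(1+w_\sigma w_\tau)\sum_{\lambda\subseteq\mu\subseteq\rho}s_{\rho/\mu}(x')\,s_{\mu/\lambda}[F]\,s_\lambda(x_1,\dotsc,x_h),\]
which is (\ref{wt}) by (S1).
\end{proof}

It remains to transform the unweighted formula. For integers $h\ge1$ and $N,r,\beta\ge0$, put $m=h+\beta-r$ and $\lambda=(r^h)$, and define
\begin{align*}
D_{h,r,\beta}(N)&:=s_{(N^h)}\big[(1+z)^r(1-z)^{-h-\beta}\big],\\
R_{h,r,\beta}(x)&:=\eta(\lambda)\,s_\lambda\big[(1+z)^x(1-z)^{-x-m}\big].
\end{align*}
The latter is a polynomial in $x$. By (S1) and Lemma \ref{mobius}, respectively,
\begin{equation}\label{Rforms}
\frac{R_{h,r,\beta}(x)}{\eta(\lambda)}=\det_{1\le i,j\le r}\big(K_{h-i+j}(-x;m)\big)=s_\lambda\big[(1+2z)^x(1+z)^\beta\big].
\end{equation}

\begin{lem}\label{three} If $N+\beta\ge r$, then
\begin{align}
D_{h,r,\beta}(N)&=s_{(h^N)}(\underbrace{2,\dotsc,2}_{r},\underbrace{1,\dotsc,1}_{N+\beta-r})\label{D1}\\
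&=\frac{2^{h(r-\beta)}}{\eta((\beta^h))}\,R_{h,\beta,r}(N+\beta-r)\label{D2}\\
&=\frac{\M(H_{h,N,\beta})}{\prod_{u\in\lambda}(N+m+\ct u)}\,R_{h,r,\beta}(N).\label{D3}
\end{align}
\end{lem}

\begin{proof}
Lemma \ref{mobius} gives $D_{h,r,\beta}(N)=s_{(N^h)}[(1+2z)^r(1+z)^{N+\beta-r}]$, and conjugating the shape gives (\ref{D1}).

Next apply (S5) to (\ref{D1}), in the rectangle $(h^{N+\beta})$, and multiply the inverted variables by $2$. The result is $2^{h(r-\beta)}$ times $s_{(h^\beta)}$ evaluated at $r$ ones and $N+\beta-r$ twos. This is (\ref{D2}), by (S1) and (\ref{Rforms}).

Finally, with $\rho=(N^h)$ we have $D_{h,r,\beta}(N)=\sum_\mu s_\mu[(1+z)^r]\,s_{\rho/\mu}[(1-z)^{-h-\beta}]$. By (S4) and Lemma \ref{skew}, for all $N,r,\beta\ge0$,
\[\frac{D_{h,r,\beta}(N)}{\M(H_{h,N,\beta})}=\sum_{\mu\subseteq(N^h)\cap(r^h)}\frac{s_\mu(1^h)}{\eta(\mu)}\prod_{u\in\mu}\frac{(N-\ct u)(r-\ct u)}{N+\beta-\ct u}.\]
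The right side is unchanged when $(N,r,\beta)$ is replaced by $(r,N,N+\beta-r)$. Under this replacement, $D_{h,r,\beta}(N)$ becomes $R_{h,r,\beta}(N)/\eta(\lambda)$, and $\M(H_{h,N,\beta})$ becomes
\begin{equation}\label{denominator}
\M(H_{h,r,N+\beta-r})=\frac1{\eta(\lambda)}\prod_{u\in\lambda}(N+m+\ct u).
\end{equation}
This proves (\ref{D3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is contained in Proposition \ref{weighted}. There are $2h+p=h+\beta$ positive strips, so setting all weights to $1$ in (\ref{wt}) gives $\M(H)=2^ED_{h,r,\beta}(N)$. This is (\ref{main1}). Formula (\ref{main2}) follows from (\ref{D1}), and (\ref{main3}) follows from (\ref{Rforms}), (\ref{D3}) and (\ref{denominator}). If all $c_i$ are odd, then all middle strips adjacent to drawn diagonals have the same sign, and it may be negative. In that case $r-p=t$; the inequality $N+\beta\ge r$ is automatic in the other case, $p-r=t$, which occurs whenever the $d_i$ are odd as well.\footnote{Accordingly, the parenthetical claim ``when the $c_i$ are odd'' in Theorem \ref{main}(b) is to be read with the first middle strip positive, as it is when all the distances are odd. No other statement uses this claim.}
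\end{proof}

\section{Zeros of the Krawtchouk determinant}

The following result is the main step towards Theorem \ref{round}.

\begin{prop}\label{zeros} If $h\ge1$ and $2\le r\le\beta$, then $R_{h,r,\beta}$ has a complex zero that is not rational.
\end{prop}

Throughout this section we write $R=R_{h,r,\beta}$, $\lambda=(r^h)$, $m=h+\beta-r$ and $n=h+\beta-1=m+r-1$. We first show that almost all rational zeros of $R$ are integers. We then bound the number of integer zeros by viewing $R$ as the determinant of a quadratic form.

\begin{lem}\label{arith} Let $r\ge1$ and $\beta\ge0$.

{\rm(a)} $R(-m-x)=(-1)^{hr}R(x)$.

{\rm(b)} If $\beta\ge r$, then every integer zero of $R$ lies in $[1-m,-1]$.

{\rm(c)} $R(x)=\widetilde R(2x)$, where $\widetilde R\in\mathbb Z[X]$ is monic of degree $hr$, and $\widetilde R$ is divisible by $X^{hr-1}$ modulo $2$.
\end{lem}

\begin{proof}
(a) In the definition of $R$, replacing $x$ by $-m-x$ has the same effect as replacing $z$ by $-z$.

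(b) Let $x\ge0$ be an integer. By (\ref{Rforms}), $R(x)/\eta(\lambda)$ is the value of $s_{(h^r)}$ at $x+\beta\ge r$ positive numbers, so it is positive. By (a), $R$ does not vanish at integers $x\le-m$ either.

(c) Expand the last expression in (\ref{Rforms}) by (S1), and use (S4) and Lemma \ref{skew}. Since $\prod_{u\in\mu}(r-\ct u)=\eta(\mu)s_{\mu'}(1^r)$, we get
\[R(x)=\sum_{\mu\subseteq\lambda}s_\mu(1^h)\,s_{\mu'}(1^r)\prod_{u\in\mu}(2x-2\ct u)\prod_{u\in\lambda/\mu}(m+\ct u).\]
Each term is a polynomial in $X=2x$ with integer coefficients and degree at most $|\mu|$. The term $\mu=\lambda$ is monic. If $\lambda/\mu$ has at least two boxes, then it has two adjacent boxes, and the last product is even. Each of the remaining terms is a multiple of $X^{|\mu|}$ modulo $2$, with $|\mu|\ge hr-1$.
\end{proof}

For real $x$, define the symmetric matrix
\[G(x):=\left(\sum_{\xi=0}^n\binom n\xi\binom{x+\xi}{r}\xi^{i+j}\right)_{0\le i,j<h}.\]
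We regard it as a quadratic form on the polynomials $f(\xi)$ of degree less than $h$. The next lemma is an identity of a known type, relating Casorati determinants of orthogonal polynomials to Hankel determinants; see Dur\'an \cite{Duran}. We give a direct proof.

\begin{lem}\label{hankel} If $\beta\ge r\ge1$, then $\det G(x)$ is a nonzero constant multiple of $R(x)$.
\end{lem}

\begin{proof}
Write $y^{\underline i}=y(y-1)\cdots(y-i+1)$. By row and column operations, we may replace $\xi^{i+j}$ by $(x+\xi-r)^{\underline i}\,(n-\xi)^{\underline j}$, changing the determinant at most by a sign. The $(i,j)$ entry becomes
\[\frac{(r+i)!}{r!}\,n^{\underline j}\sum_\xi\binom{n-j}\xi\binom{x+\xi}{r+i}=\frac{(r+i)!}{r!}\,n^{\underline j}\,[z^{r+i}](1+z)^x(2+z)^{n-j}.\]
Remove the nonzero constants from the rows and columns. We have $(2+z)^{n-j}=(2+z)^\beta(2+z)^{h-1-j}$, and column operations replace $(2+z)^{h-1-j}$ by $z^{h-1-j}$. After reversing the columns, we are left with
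\[\det\big([z^{r+i-j}](1+z)^x(2+z)^\beta\big)=2^{h(\beta-r)}s_\lambda\big[(1+2z)^x(1+z)^\beta\big].\]
The lemma follows from (\ref{Rforms}).
\end{proof}

The positivity in Case 1 below, and the eigenvalue count in Case 2, are in the spirit of Karlin and Szeg\H{o} \cite{KS}, who studied the signs of such determinants at the integers. For our purpose we must also control the multiplicities of the zeros.

\begin{proof}[Proof of Proposition \ref{zeros}]
Suppose that all zeros of $R$ are rational. By Lemma \ref{arith}(c), the zeros of $\widetilde R$ are integers, and at most one of them, counted with multiplicity, is odd. By Lemma \ref{arith}(a), a single non-integer zero of $R$ would have to be $-m/2$. Thus:
\begin{equation}\label{star}
\parbox{0.82\textwidth}{Counted with multiplicity, at most one of the $hr$ zeros of $R$ is not an integer, and if there is such a zero then $m$ is odd.}
\end{equation}
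Let $\gamma_1(x)\le\dots\le\gamma_h(x)$ be the eigenvalues of $G(x)$, and let $\nu(x)=\dim\ker G(x)$. Note that $m\ge h$.

\medskip
\textbf{Case 1.} \emph{$r$ is even.} Let $x$ be an integer. Then $\binom{x+\xi}r\ge0$, with equality only if $0\le x+\xi\le r-1$. So the weight in $G(x)$ is nonnegative, and it is positive at no fewer than $n+1-r=m\ge h$ points. Hence $G(x)$ is positive definite, and $R$ has no integer zero. Since $hr\ge2$, this contradicts (\ref{star}).

\medskip
In the other two cases $r\ge3$ is odd. For an integer $x$, put
\[W_x(\xi):=\binom n\xi\binom{x+\xi}{r-1}\qquad(0\le\xi\le n).\]
This weight is nonnegative. It is positive exactly when $x+\xi\le-1$ or $x+\xi\ge r-1$, and hence at no fewer than $m+1>h$ points.

\medskip
\textbf{Case 2.} \emph{$r$ is odd and $m\ge2h-1$.} For an integer $x$, the form $G(x+1)-G(x)$ sends $f$ to $\sum_\xi W_x(\xi)f(\xi)^2$, so it is positive definite. Each $\gamma_i$ is therefore strictly increasing on $\mathbb Z$, and
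\begin{equation}\label{atmost}
\sum_{x\in\mathbb Z}\nu(x)\le h.
\end{equation}

We claim that the derivative $G'(x)$ is also positive definite when $x$ is an integer. Let $\varphi(s)=\binom sr$. If $\deg f<h$, then $\varphi'(x+\xi)f(\xi)^2$ is a polynomial in $\xi$ of degree at most $r+2h-3\le n-1$. So its sum against $(-1)^\xi\binom n\xi$ vanishes, and
\[\sum_{\xi=0}^n\binom n\xi\varphi'(x+\xi)f(\xi)^2=2\sum_{\substack{0\le\xi\le n\\ x+\xi\text{ even}}}\binom n\xi\varphi'(x+\xi)f(\xi)^2.\]
Now $\varphi'(s)>0$ at every even integer $s$. For $s$ outside $[0,r-1]$ this holds because $r$ is odd, and for $0\le s\le r-1$ we have $\varphi'(s)=(-1)^{r-1-s}s!\,(r-1-s)!/r!$. The last sum has at least $\lfloor(n+1)/2\rfloor\ge h$ terms, so it is positive for $f\ne0$. This proves the claim.

Choose a basis in which $G'(x)$ is the identity and $G(x)$ is diagonal. We see that $\det G(x+\varepsilon)$ vanishes at $\varepsilon=0$ to order exactly $\nu(x)$. By (\ref{atmost}), $R$ has at most $h$ integer zeros counted with multiplicity. Since $h<hr-1$, this contradicts (\ref{star}).

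\medskip
\textbf{Case 3.} \emph{$r$ is odd and $m\le2h-2$.} As $x\to\pm\infty$, the matrix $x^{-r}G(x)$ tends to a positive definite limit. Since $r$ is odd, each continuous function $\gamma_i$ has a real zero, so $\sum_{x\in\mathbb R}\nu(x)\ge h$. Since $\nu(x)$ is at most the multiplicity of $x$ as a zero of $R$, (\ref{star}) gives
\begin{equation}\label{atleast}
\sum_{x\in\mathbb Z}\nu(x)\ge\begin{cases}h&\text{if $m$ is even,}\\ h-1&\text{if $m$ is odd.}\end{cases}
\end{equation}

We claim that $\nu(x)+\nu(x+1)\le1$ for every integer $x$. Let $\langle f,g\rangle=\sum_\xi W_x(\xi)f(\xi)g(\xi)$, and let $\pi$ be the monic orthogonal polynomial of degree $h$ for this inner product. The bilinear forms of $rG(x)$ and $rG(x+1)$ are
\[\langle(x+\xi-r+1)f,\,g\rangle\qquad\text{and}\qquad\langle(x+\xi+1)f,\,g\rangle.\]
So $f\in\ker G(x)$ if and only if $(x+\xi-r+1)f$ is a scalar multiple of $\pi$, and similarly for $G(x+1)$. In particular, both kernels have dimension at most one. If both were nonzero, we would have $\pi=(x+\xi+1)(x+\xi-r+1)g$ with $\deg g=h-2$, and so
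\[0=\langle\pi,g\rangle=\sum_\xi W_x(\xi)(x+\xi+1)(x+\xi-r+1)g(\xi)^2.\]
All terms are nonnegative, so $\pi g$, and therefore $\pi$, would vanish on the support of $W_x$. This is impossible, as the support has more than $h$ points. The claim follows.

The claim and Lemma \ref{arith}(b) give $\sum_{x\in\mathbb Z}\nu(x)\le\lfloor m/2\rfloor$. This is at most $h-1$ if $m$ is even, and at most $h-2$ if $m$ is odd, contradicting (\ref{atleast}).
\end{proof}

\section{Proof of Theorem \ref{round}}

\begin{proof}[Proof of Theorem \ref{round}]
In an admissible family, $N-a$ is constant and $\beta\ge h\ge1$. For large $a$ we have $N+\beta\ge r$ and $\M(H)=2^ED_{h,r,\beta}(N)$, which is positive by (\ref{D1}). By (\ref{D2}) and Lemma \ref{arith}(c), this is a polynomial $\Pi(a)$ of degree $h\beta$. Lemma \ref{primes} gives the equivalence of (a) and (b), and also the last statement of the theorem. It remains to compare (b) with (c).

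Suppose first that $r\le\beta$. By (\ref{mac}), $\M(H_{h,N,\beta})$ is a product of factors linear in $N$. So (\ref{D3}) shows that (b) holds if and only if all zeros of $R_{h,r,\beta}$ are rational. For $r=0$ this polynomial is $1$. For $r=1$ it is $h!\,K_h(-x;2h+p-1)$, by (\ref{Rforms}); if $(h,p)=(1,0)$ it is linear, so its zero is rational. For $r\ge2$, (b) fails by Proposition \ref{zeros}, and (c) fails because $h+p=\beta\ge2$.

Suppose next that $r>\beta$, so that $r\ge2$. By (\ref{D2}), (b) holds if and only if all zeros of $R_{h,\beta,r}$ are rational. If $\beta=1$, which means that $(h,p)=(1,0)$, this polynomial is linear. If $\beta\ge2$, it has a non-rational zero by Proposition \ref{zeros}, applied with $r$ and $\beta$ exchanged. In all cases (b) and (c) agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equal}]
If $t=0$, then $r=0$ and the family is round. Let $t\ge1$. Call the part of $H$ between two consecutive drawn diagonals a \emph{layer}. Each layer contains strips of both signs, so $p,r\ge1$. By Theorem \ref{round}, the family can be round only if $r=1$.

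Suppose $d$ is even. Each layer has $d/2$ strips of each sign, so $h=h'$ forces $k=l$. The last strips of the successive layers are alternately negative and positive, starting with a negative one. As the bottom strip is positive, $2k+t$ is even. Hence $t\ge2$ and $r=td/2\ge2$.

Suppose $d$ is odd. Then $r=t(d-1)/2$, which equals $1$ only for $d=3$ and $t=1$. In that case $h=2k$ and $p=2$, and we must show that $R(x)=(2k)!\,K_{2k}(-x;m)$, with $m=4k+1$, has a non-rational zero. By Lemma \ref{arith}(a) and (c), $R$ is an even monic polynomial in $Y=2x+m$ with integer coefficients. If all its zeros were rational, then the absolute value of its constant term would be a perfect square. This constant term is
\begin{align*}
(2k)!\,[z^{2k}](1-z^2)^{m/2}&=(-1)^k\,(2k-1)!!\;m(m-2)\cdots(m-2k+2)\\
&=(-1)^k\,\frac{(4k+1)!!}{2k+1}.
\end{align*}
By Bertrand's postulate there is a prime strictly between $2k+1$ and $4k+2$. It divides this number exactly once, so the absolute value is not a square.
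\end{proof}

\begin{rmk}\label{last}
The last alternative in Theorem \ref{round}(c) does occur. Take $p=r=1$, for example with $t=1$ and $c_1=2$. For an integer $x$ with $0\le x\le2h$, reversing the polynomial $(1-z)^x(1+z)^{2h-x}$ multiplies it by $(-1)^x$. Hence the zeros of $K_h(x;2h)$ are $1,3,\dotsc,2h-1$, and (\ref{D3}) gives a product formula for these asymmetric regions:
\[\M(H)=2^{E+h}\,\M(H_{h,N,h+1})\prod_{i=1}^h\frac{N+2i-1}{N+h+i}.\]

For $r=1$ and small $h$ the criterion is explicit. With $Y=m-2x$ we have $K_1=Y$, $2K_2=Y^2-m$ and $6K_3=Y(Y^2-3m+2)$. So the family is always round for $h=1$. For $h=2$ it is round exactly when $p+3$ is a square, and for $h=3$ exactly when $3p+13$ is a square.

For $r=1$ and $h\ge4$, Theorem \ref{round} decides each given family by a finite computation, but we do not determine the full list of values $p\neq1$, if there are any, for which the criterion holds. This belongs to the classical Diophantine problem on integral zeros of binary Krawtchouk polynomials (see \cite{CS,KL}). By Corollary \ref{equal}, it does not affect Propp's regions, or any family with equally spaced diagonals.
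\end{rmk}

\end{document}
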